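\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tO}{\widetilde{O}}

\title{Counting independent sets in vertex-transitive graphs by order and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2021, Potukuchi and Yepremyan proved that a connected Cayley graph on an abelian group of order $N$ has at most $(2+o(1))2^{N/2}$ independent sets once its degree exceeds $\log N(\log\log N)^{O(1)}$. They conjectured that degree $(2+\eps)\log_2N$ suffices. We determine the true threshold, which is $4\log_2N$. We also solve the problem for arbitrary connected vertex-transitive graphs, where the threshold is $2\log_{4/3}N\approx4.82\log_2N$. Both results follow from a bound
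\[2^{N/2+1}\exp\left(N2^{-\kappa d+o(d)}\right)\]
for graphs of degree $d$ and any order $N$. The optimal exponent is $\kappa=\frac14$ in the first case and $\kappa=\frac12\log_2\frac43$ in the second.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{independent set} of a finite graph $G$ is a set of pairwise nonadjacent vertices. We write $i(G)$ for the number of independent sets, $N$ for the number of vertices, and $d$ for the degree when $G$ is regular. Logarithms are to base $2$. The graph is \emph{vertex-transitive} if its automorphisms act transitively on its vertices. The basic examples are \emph{abelian Cayley graphs}, in which the vertices form an abelian group $\Ab$, and $u$ is adjacent to $v$ when $u-v$ lies in a fixed set $D=-D$ not containing $0$.

The problem of bounding $i(G)$ for regular graphs arose from the enumeration of sum-free sets. In 1991, Alon~\cite{alon} answered a question of Granville by showing that $i(G)\le2^{N/2+o(N)}$ as $d\to\infty$. The optimal bound was found by Kahn for bipartite graphs and by Zhao in general.

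\begin{theorem}[Kahn~\cite{kahn}, Zhao~\cite{zhao10}]
\label{thm:kz}
Every $d$-regular graph satisfies $i(G)\le(2^{d+1}-1)^{N/(2d)}$.
\end{theorem}

Equality holds for disjoint copies of $K_{d,d}$. Each copy chooses one of its two sides, which accounts for a factor of about $2^{N/(2d)}$ on top of $2^{N/2}$. In a connected graph with enough symmetry, one may hope that this choice is made only once. For the hypercube, where $d=\log N$, Korshunov and Sapozhenko~\cite{ks} proved $i(G)\sim2\sqrt e\cdot2^{N/2}$. Using graph containers and Pl\"unnecke's inequality, Potukuchi and Yepremyan treated all abelian Cayley graphs of somewhat larger degree.

\begin{theorem}[Potukuchi--Yepremyan~\cite{py}]
There is a constant $a$ such that connected abelian Cayley graphs with $d\ge\log N(\log\log N)^a$ satisfy $i(G)\le(2+o(1))2^{N/2}$.
\end{theorem}

They observed that the conclusion can fail at degree $(2-o(1))\log N$, and conjectured that it holds at degree $(2+\eps)\log N$. To our knowledge, it has remained open whether any constant multiple of $\log N$ suffices, and no analogue was known for nonabelian groups.

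In this paper, we find the threshold for abelian Cayley graphs and for all vertex-transitive graphs. The conjectured order of magnitude is correct, but the conjectured constant is not.

\begin{theorem}
\label{thm:main}
Let $G$ be a connected vertex-transitive graph. Put $\kappa:=\frac14$ if $G$ is an abelian Cayley graph, and $\kappa:=\frac12\log\frac43\approx0.2075$ otherwise. Then
\[i(G)\le2^{N/2+1}\exp\left(N2^{-\kappa d+o(d)}\right),\]
where the term $o(d)$ depends only on $d$. Neither value of $\kappa$ can be increased.
\end{theorem}

No relation between $N$ and $d$ is assumed. Thus the excess of $\frac1N\log i(G)$ over $\frac12$, which is about $\frac1{2d}$ in Theorem~\ref{thm:kz}, is exponentially small in $d$ for large connected vertex-transitive graphs.

\begin{corollary}
\label{cor:threshold}
Fix $\eps>0$ and let $N\to\infty$. A connected graph $G$ satisfies $i(G)\le(2+o(1))2^{N/2}$ in each of the following cases:
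\begin{itemize}
\item[(i)] $G$ is an abelian Cayley graph and $d\ge(4+\eps)\log N$;
\item[(ii)] $G$ is vertex-transitive and $d\ge(2+\eps)\log_{4/3}N$.
\end{itemize}
If $G$ is also bipartite, then almost every independent set lies in one part. Both statements are false with $-\eps$ in place of $+\eps$, the second even for Cayley graphs.
\end{corollary}

The theorem also applies to the sum graphs that occur in additive enumeration problems.

\begin{corollary}
\label{cor:sum}
Let $\Ab$ be an abelian group of order $N$, and let $D$ be a $d$-element subset such that $D-D$ generates $\Ab$. The number of sets $S\subseteq\Ab$ with $(S+S)\cap D=\emptyset$ is at most $2^{(N+1)/2}\exp\left(N(3/4)^{d/2-o(d)}\right)$.
\end{corollary}

Our argument bears some resemblance to the method by which Li~\cite{li}, refining work of Zhu~\cite{zhu}, counts numerical semigroups of fixed depth. Li cuts a word into chunks, records a few of its maximal letters, and keeps only the conditions imposed by those in a heavy chunk. What is left is a count of homomorphisms into a threshold graph, to which an inequality of Zhao~\cite{zhao11} applies. An independent set is itself a homomorphism into a two-vertex threshold graph, and our treatment of it is loosely analogous. We cut $G$ into chunks, record a few occupied vertices, and forget every condition except those imposed by these vertices and by one matching. For independent sets, the recording step is a form of the container algorithm of Kleitman--Winston~\cite{kw} and Sapozhenko~\cite{sap}; see also~\cite{gk,py}.

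A record of $o(N)$ bits is harmless in~\cite{li}, but would be far too long here. Ours must be short compared with the number of bits that the set loses by switching between the two sides of the graph. We achieve this by placing the chunks with a random automorphism. Only a few entries of the record then need a full address of $\log N$ bits, and each of these comes with a loss of about $\kappa d$ bits.

\subsection*{Outline}
Section~\ref{sec:defs} introduces phases and costs and gives the two extremal constructions. Section~\ref{sec:containers} builds the containers and bounds their costs from below. In Section~\ref{sec:count}, we count containers and deduce the results above. Section~\ref{sec:future} collects some questions.

\section{Phases and costs}
\label{sec:defs}

Until Section~\ref{ss:general}, the graph $G$ is connected, vertex-transitive, and bipartite, with vertex set $V$ and parts $X$, $Y$ of size $n=N/2$. The automorphisms preserving the parts are transitive on each part, and some automorphism exchanges the parts. We assume that $d$ is large. Asymptotic notation refers to $d\to\infty$ and is uniform in $G$, and $\tO(\cdot)$ hides a factor of $(\log d)^{O(1)}$. We abbreviate
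\[\beta:=\log\tfrac43\approx0.415,\qquad\psi:=(\log d)^2.\]

\subsection{Phases}

\begin{definition}
Let $C\subseteq V$. The \emph{phase} $\sigma_C(v)$ is $1$ if $v\in(X\cap C)\cup(Y\setminus C)$, and is $0$ otherwise. An edge is \emph{full} if both of its ends lie in $C$, \emph{empty} if neither does, and \emph{frustrated} if it is full or empty. The \emph{deficiency} of $C$ is $\delta(C):=n-|C|$. We call $C$ \emph{two-sided} if it meets both $X$ and $Y$.
\end{definition}

The function $\sigma_C$ determines $C$, and it is constant only for $C=X$ and $C=Y$. For an edge $xy$ with $x\in X$, the difference $\sigma_C(y)-\sigma_C(x)$ is $1$ if the edge is empty, $-1$ if it is full, and $0$ otherwise. In any $s$-regular spanning subgraph, summing $1-|e\cap C|$ over the edges $e$ gives
\begin{equation}
\label{eq:balance}
\#\{\text{empty edges}\}-\#\{\text{full edges}\}=s\,\delta(C).
\end{equation}
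We combine this with averaging over automorphisms, a device used for expansion by Babai and Szegedy~\cite{bs}.

\begin{lemma}
\label{lem:average}
Let $M$ be independent and let $\gamma$ be a uniformly random automorphism of $G$. For all $u,v\in V$, we have
\[\mathbb P[\sigma_M(\gamma u)\ne\sigma_M(\gamma v)]\le\dist(u,v)\,\delta(M)/n.\]
\end{lemma}

\begin{proof}
The orbit of an edge is an $s$-regular spanning subgraph for some $s\ge1$. It has $sn$ edges, and exactly $s\,\delta(M)$ of them are frustrated by~\eqref{eq:balance}. This proves the claim for adjacent vertices. In general, sum along a shortest path.
\end{proof}

\subsection{Costs}
Let $e(C)$ and $\nu(C)$ be the number of edges and the matching number of the induced subgraph $G[C]$.

\begin{definition}
The \emph{cost} of $C$ is $c(C):=\delta(C)+\beta\nu(C)$. We call $C$ a \emph{container} if $G[C]$ has maximum degree at most $\psi$.
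\end{definition}

\begin{lemma}
\label{lem:cost}
Let $C$ be a container.
\begin{itemize}
\item[(i)] At most $2^{n-c(C)}$ independent sets lie in $C$.
\item[(ii)] We have $e(C)\le\psi\nu(C)$ and $\nu(C)\le3c(C)$.
\item[(iii)] If $M\subseteq C$ is a maximal independent set of $G$, then $\delta(M)\le4\psi c(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\nu=\nu(C)$. Keeping only the conditions from a maximum matching leaves $2^{|C|-2\nu}3^\nu=2^{n-c(C)}$ subsets, which gives (i). By K\"onig's theorem, $G[C]$ has a vertex cover of size $\nu$, so $e(C)\le\psi\nu$. Then $\delta(C)\ge-\psi\nu/d$ by~\eqref{eq:balance}, and (ii) follows. Each vertex of $C\setminus M$ has a neighbor in $M$, so $\delta(M)\le\delta(C)+e(C)$. This gives (iii).
\end{proof}

\subsection{Lower bounds}
The two terms of the cost correspond to two cheap ways of changing phase. The first uses only empty edges.

\begin{example}
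\label{ex:abelian}
Let $h\ge4$ and let $m\ge4$ be even. Take $\Ab=\ZZ/mh\ZZ$ and $D=\{x:x\equiv\pm1\pmod m\}$, so that $N=mh$ and $d=2h$. This graph is an $m$-cycle with each vertex replaced by $h$ copies. Hence $i(G)$ is the independence polynomial of the cycle evaluated at $2^h-1$. That value is $x_+^m+x_-^m$, where $x_\pm=\frac12\pm\sqrt{2^h-3/4}$. Since $x_+\ge2^{h/2}+\frac14$, we get
\[i(G)\ge2^{N/2}\left(1+\tfrac14\cdot2^{-d/4}\right)^{2N/d}.\]
\end{example}

The second passes through a matching.

\begin{example}
\label{ex:general}
Let $h\ge6$ and $m\ge2$. The vertices are the triples $(i,j,k)$ of residues modulo $2m$, $2$, and $h$. Join $(i,j,k)$ to $(i',j',k')$ if $j\ne j'$ and, for some $l$, either
\begin{itemize}
\item $i,i'\in\{2l,2l+1\}$; or
\item $\{i,i'\}=\{2l+1,2l+2\}$ and $k=k'$.
\end{itemize}
This is a ring of $m$ copies of $K_{2h,2h}$ joined by matchings, with $N=4mh$ and $d=2h+1$. The automorphisms $i\mapsto i+2$, $i\mapsto1-i$, $j\mapsto j+1$, and $k\mapsto k+1$ generate a group acting regularly, so $G$ is a Cayley graph.

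Choose a side $j_l$ in the $l$th copy, and count the independent sets that lie in the chosen sides and use every value of $i$. The values $i=2l+1$ and $i=2l+2$ together contribute a factor of $a=(2^h-1)^2$ if $j_l=j_{l+1}$, and a factor of $b=3^h-2^{h+1}+1$ otherwise. Summing over the choices of sides gives
\[i(G)\ge(a+b)^m+(a-b)^m\ge2^{N/2}\left(1+\tfrac12(3/4)^{(d-1)/2}\right)^{N/(2d-2)}.\]
\end{example}

\section{Containers of fixed cost}
\label{sec:containers}

In this section, we place two-sided independent sets in containers. The frustrated edges of each container will fall into well-separated zones. Describing a zone is cheap once its location is known, so our main task is to compare the number of locations with the cost.

\subsection{Graph lemmas}
We first bound the cost of a single container. The proof adapts the method of atoms of Watkins~\cite{watkins} and Hamidoune~\cite{hamidoune}. The statement is a variant of Olson's sumset inequality~\cite{olson} that tolerates a sparse set of full edges.

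\begin{proposition}
\label{prop:iso}
Every two-sided container has cost at least $(\beta-o(1))d$.
\end{proposition}

\begin{proof}
Let $\eta:=\lceil\sqrt d\rceil$ and $f(C):=c(C)+e(C)/\eta$. Call $C$ \emph{sparse} if it is two-sided and $G[C]$ has maximum degree at most $2\eta$. Containers satisfy $f(C)\le(1+3\psi/\eta)c(C)$ by Lemma~\ref{lem:cost}. It therefore suffices to prove $f(C)\ge\beta(d-\eta)$ for all sparse $C$. Suppose this fails.

Write subsets of $V$ as pairs $(A,B)$ of \emph{sides} $A\subseteq X$ and $B\subseteq Y$, and define
\[(A,B)\wedge(A',B'):=(A\cap A',B\cup B'),\qquad(A,B)\vee(A',B'):=(A\cup A',B\cap B').\]
Replacing two sets by their meet and join preserves their total size. It does not increase their total number of full edges, as one checks edge by edge. In particular, the meet and join of independent sets are independent, so the replacement does not decrease the sum of the two independence numbers. The independence number of $G[C]$ is $|C|-\nu(C)$ by K\"onig's theorem. Hence
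\begin{equation}
\label{eq:submod}
f(C\wedge C')+f(C\vee C')\le f(C)+f(C').
\end{equation}

If $(A,B)$ is sparse, a vertex of $A$ has at least $d-2\eta$ neighbors outside $B$. Thus $f(A,B)\ge d-2\eta-|A|$, and likewise for $B$. So a sparse set with $f<d/2$ has both sides of size at least $\eta$. Let $\mu$ be the minimum of $f$ over all sets with both sides of size at least $\eta$, and call the minimizers \emph{fragments}. Then $\mu<\beta(d-\eta)<d/2$. Every sparse set has $f\ge\mu$, and is a fragment if equality holds.

Let $(A,B)$ be a fragment, and let $d_A(y)$ count the neighbors of $y$ in $A$. Since $|A|\ge\eta$, we have
\[\mu\ge\sum_{y\in Y}\min\{1,d_A(y)/\eta\}-|A|\ge\sum_{y\in Y}\frac{d_A(y)}{|A|}-|A|=d-|A|.\]
So $|A|>d/2$, and likewise $|B|>d/2$. Deleting a vertex with more than $\eta$ neighbors in the fragment would thus leave both sides large enough and decrease $f$. Therefore fragments have maximum degree at most $\eta$.

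Let $a$ be the least size of a side of a fragment, and call the sides of size $a$ \emph{atoms}. By transitivity, every vertex lies in an atom. Suppose that $(A,B)$ and $(A',B')$ are fragments, that $A$ is an atom, and that $x\in A\cap A'$. If $B\cap B'=\emptyset$, then counting the neighbors of $x$ gives $|B|+|B'|\le n-d+2\eta$, whence
\[a\ge n-|B|-\mu\ge|B'|+d-2\eta-\mu>|B'|.\]
This is impossible, so the meet and join are both sparse. By~\eqref{eq:submod} the meet is a fragment, which forces $A\subseteq A'$. The same argument applies in $Y$. Thus the atoms partition $V$, and each side of a fragment is a union of atoms.

Now fix a fragment $(A,B)$ with $A$ an atom. The set $Y\setminus B$ is a union of $j$ atoms, where $ja\ge d-\eta$, and $\delta(A,B)=(j-1)a$. If $j\ge2$, then $\mu\ge(d-\eta)/2$, a contradiction. So $j=1$ and $a\ge d-\eta$.

Call an edge $xy$ with $x\in X$ \emph{rare} if the atom of $y$ contains at most half of the neighbors of $x$. The rare edges at $A$ are exactly the edges from $A$ to $B$. There is at least one, since otherwise no edge would leave $A\cup(Y\setminus B)$. The set of rare edges is invariant under the automorphisms preserving the parts, so it forms a regular bipartite graph of positive degree and contains a perfect matching. Hence $\nu(A,B)=a$ and $\mu\ge\beta(d-\eta)$, again a contradiction.
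\end{proof}

Next, we show that either $G$ has large balls or it has essentially at most one long cycle. Let $b(r)$ be the number of vertices in a ball of radius $r$. Let $R_0:=100^s$, where $s$ is the least integer with $1.4^s\ge3\psi^2$.

\begin{definition}
The graph $G$ is \emph{wide} if $b(R)\ge\psi^2dR$ for some $R\in\{R_0,21R_0\}$, and we then fix such an $R$. Otherwise $G$ is \emph{narrow}, and we set $R:=R_0$. In both cases $R=\tO(1)$.

A \emph{form} is an integer-valued function $\omega$ on oriented edges with $\omega(v,u)=-\omega(u,v)$. Its sum $\omega(L)$ along a closed walk $L$ is a \emph{period}. A form is \emph{closed} if $\omega(L)=0$ whenever $L$ has length at most $4R$. It is \emph{exact} if all its periods vanish, or equivalently if $\omega(u,v)=\varphi(v)-\varphi(u)$ for some $\varphi\colon V\to\ZZ$.
\end{definition}

The three-armed volume estimate below follows an idea of Benjamini, Finucane, and Tessera~\cite{bft}.

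\begin{lemma}
\label{lem:narrow}
If $G$ is narrow, there is a closed walk $L$ such that every period of every closed form $\omega$ is an integer multiple of $\omega(L)$.
\end{lemma}

\begin{proof}
If all closed forms are exact, take $L$ trivial. Otherwise, let $L$ be a shortest closed walk on which some closed form has a nonzero period. Its length exceeds $4R$. A repeated vertex or a shortcut would split $L$ into two shorter closed walks, so $L$ is a cycle along which distances agree with those in $G$.

Suppose some vertex is at distance $R$ from $L$. Take a shortest path from $L$ to that vertex, starting at $o\in L$, together with the two arcs of $L$ of length $R$ starting at $o$. These three \emph{arms} are geodesics. If two points on different arms are at distances $i$ and $j$ from $o$, then their distance is at least $\max\{i,j\}/2$. Indeed, it is $i+j$ if both lie on $L$, and it is at least $\max\{i,j-i\}$ if the first lies off $L$.

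Let $r$ be a positive integer with $100r\le R$. On each arm, place points at spacing $2r+1$ between distances $5r$ and $99r$ from $o$. There are at least $94r/(2r+1)$ points per arm. The balls of radius $r$ around all these points are disjoint and lie within distance $100r$ of $o$. Therefore
\[\frac{b(100r)}{200r+1}\ge\frac{282r}{200r+1}\cdot\frac{b(r)}{2r+1}\ge1.4\cdot\frac{b(r)}{2r+1}.\]
Iterating from $b(1)>d$ gives $b(R)\ge\psi^2dR$, contrary to narrowness.

Hence each vertex $v$ has a path of length less than $R$ to some $v'\in L$. Fix these paths. For an edge $uv$, an arc of $L$ of length less than $2R$ joins $u'$ to $v'$. The edge, the two paths, and the arc form a closed walk of length at most $4R$. Summing these over the edges of any closed walk, we see that its period equals that of a closed walk inside $L$. The latter is a multiple of $\omega(L)$.
\end{proof}

We also need a standard count of connected extensions.

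\begin{lemma}
\label{lem:search}
Let $H$ be a graph of maximum degree at most $\Delta\ge1$, let $A\subseteq V(H)$, and let $q\ge1$ be an integer. There are at most $(e\Delta(|A|+q)/q)^q$ sets $P\supseteq A$ such that $|P\setminus A|\le q$ and every component of $H[P]$ meets $A$.
\end{lemma}

\begin{proof}
Explore $P$ by breadth-first search from $A$, asking of each new neighbor whether it lies in $P$. The answers determine $P$. There are at most $\Delta(|A|+q)$ of them, and at most $q$ are positive. Now use $\sum_{j\le q}\binom xj\le(ex/q)^q$.
\end{proof}

\subsection{Chunks and heavy vertices}
\label{ss:chunks}
We build a sparse \emph{skeleton} of $G$ on which to record phases.

Let $Z$ be a maximal set of vertices at pairwise distances greater than $2R$. Then $|Z|\le N/b(R)$, and every vertex is within $2R$ of $Z$. Two distinct points of $Z$ are \emph{close} if their distance is at most $20R$. The close pairs form a connected graph on $Z$, since the points of $Z$ nearest to two adjacent vertices are within $4R+1$ of each other. Fix a spanning tree $T$ of this graph.

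Next, choose $W\supseteq Z$ with $|W|=O(N\log d/d)$ such that every vertex has a neighbor in $W$. To obtain such a set, sample vertices with probability $(\ln d)/d$, add a neighbor of each vertex that has no sampled neighbor, and add $Z$.

Give each $w\in W\setminus Z$ a \emph{parent} in $W$ that is within distance $3$ of $w$ and strictly nearer to $Z$. If $\dist(w,Z)\le3$, a point of $Z$ will do. Otherwise, take two steps toward $Z$ and one step into $W$. Repeatedly passing to the parent leads to a \emph{root} in $Z$, through vertices within $6R$ of $w$. The vertices with a given root form a \emph{chunk}.

For each two-sided independent set $I$, fix a maximal independent set $M\supseteq I$, and put $t:=\delta(M)$. With phases taken with respect to $M$, define
\begin{itemize}
\item $Q$, the set of $w\in W\setminus Z$ whose phase differs from that of its parent;
\item $Z^*$, the set of $z\in Z$ close to a point of $Z$ of the other phase;
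\item $T^*$, the set of edges of $T$ whose ends have different phases;
\item $C_0\supseteq M$, the set of vertices with no neighbor in $M\cap W$.
\end{itemize}
The set $T^*$ and one further bit determine the phases of the roots. Adding $Q$ determines the phases in every chunk, and hence determines $M\cap W$ and $C_0$.

\begin{lemma}
\label{lem:typical}
The skeleton can be chosen so that at least half of the two-sided independent sets satisfy
\[|Q|=O(t\log d/d),\qquad|C_0\setminus M|=O(t\log d),\]
together with $|T^*|=O(t/(\psi^2d))$ if $G$ is wide, and $|Z^*|=O(\psi^2t/d)$ if $G$ is narrow.
\end{lemma}

\begin{proof}
Fix $I$, and move the whole skeleton by a uniformly random automorphism. Lemma~\ref{lem:average} gives $\mathbb E|Q|\le3|W|t/n$. Each vertex of $C_0\setminus M$ is joined to $W$ by an empty edge of $M$. There are $dt$ empty edges, so $\mathbb E|C_0\setminus M|\le2dt|W|/N$.

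If $G$ is wide, then $\mathbb E|T^*|\le20R|Z|t/n\le40t/(\psi^2d)$. If $G$ is narrow, we may assume $|Z|\ge2$, as otherwise $Z^*$ is empty. The neighborhoods of every third vertex on a geodesic then show that $b(R)\ge dR/3$. Each point of $Z$ is close to at most $b(21R)/b(R)\le63\psi^2$ others, so $\mathbb E|Z^*|\le63\psi^2|Z|\cdot20Rt/n=O(\psi^2t/d)$.

By Markov's inequality, with probability at least $1/2$ none of the three relevant quantities exceeds six times its bound. Averaging over $I$ finishes the proof.
\end{proof}

Fix such a skeleton, and call the sets $I$ satisfying these bounds \emph{typical}. For the rest of this section, $I$ is typical.

We turn $C_0$ into a container by \emph{pruning}. Given a threshold $\theta$ and a current set containing $M$, call $u\in M$ \emph{heavy} if it has more than $\theta$ neighbors in the current set. As long as there is a heavy vertex, record one and delete its neighbors. When none is left, delete all vertices that have more than $\theta$ neighbors in the current set. The result contains $M$ and induces maximum degree at most $\theta$. It is determined by the initial set and the set of recorded vertices.

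Prune $C_0$ with threshold $\sqrt d$ to get $C_1$, and prune $C_1$ with threshold $\psi$ to get $C$. Then $C$ is a two-sided container, which we call the \emph{container of $I$}. We write $c:=c(C)$. By Lemma~\ref{lem:cost} and Proposition~\ref{prop:iso},
\begin{equation}
\label{eq:tc}
t\le4\psi c\qquad\text{and}\qquad c\ge d/3.
\end{equation}

\begin{lemma}
\label{lem:heavy}
At most $2c/\psi$ vertices are recorded in the two rounds. They are all among the nonisolated vertices of $G[C_0]$, of which there are at most $cd^2$.
\end{lemma}

\begin{proof}
Let $x:=|C_0\setminus M|$, which is $\tO(c)$ by~\eqref{eq:tc}. The first round records at most $x/\sqrt d$ vertices. Every edge of $G[C_1]$ has an end outside $M$, so $e(C_1)\le x\sqrt d$, and~\eqref{eq:balance} gives $|C_1|\le n+x/\sqrt d$. Since $|C|\ge n-c$, the second round records at most $(c+x/\sqrt d)/\psi$ vertices. The total is $c/\psi+\tO(c/\sqrt d)\le2c/\psi$. Finally, a recorded vertex has a neighbor in $C_0$, and $G[C_0]$ has at most $(d+1)x$ nonisolated vertices.
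\end{proof}

\subsection{Zones}

\begin{definition}
Let $P:=Q\cup Z^*$. A \emph{zone} is a component of the subgraph induced by the vertices within distance $100R$ of $P$. An \emph{island} is a zone disjoint from $Z^*$. For a zone $U$, let $\omega_U(u,v):=\sigma_C(v)-\sigma_C(u)$ on the edges inside $U$, and let $\omega_U:=0$ on all other edges.
\end{definition}

Separating a boundary into pieces by means of short cycles is an idea from percolation theory~\cite{bb,timar}.

\begin{lemma}
\label{lem:zones}
The zones have the following properties.
\begin{itemize}
\item[(i)] Both ends of each frustrated edge of $C$ are within $10R$ of $P$. In particular, there is at least one zone, and each $\omega_U$ is closed.
\item[(ii)] For each zone $U$, the set $C\cap U$ is two-sided.
\item[(iii)] If $U$ is an island, then $\omega_U$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
Each vertex $v$ is equal or adjacent to a vertex of $M$, which in turn has a neighbor $w\in W$. Edges meeting $M$ are not frustrated for $M$, so $\sigma_M(w)=\sigma_M(v)$. Fix such a $w$ for each $v$, and let $z(v)$ be its root. The chain of parents from $w$ to $z(v)$ stays within $8R$ of $v$. This has two consequences:
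\begin{itemize}
\item[(a)] if $\dist(v,P)>8R$, then $\sigma_M(v)=\sigma_M(z(v))$;
\item[(b)] if $uv$ is an edge and $\sigma_M(z(u))\ne\sigma_M(z(v))$, then $z(u)\in Z^*$.
\end{itemize}
Hence both ends of each frustrated edge of $M$ are within $9R$ of $P$. Every vertex of $C\setminus M\subseteq C_0\setminus M$ is an end of such an edge. So $\sigma_C=\sigma_M$ beyond distance $9R$ from $P$, and the first claim of (i) follows. Since $C$ is two-sided, it has a frustrated edge, so $P\ne\emptyset$. A closed walk of length at most $4R$ through a frustrated edge of $U$ stays inside $U$, where its period telescopes to zero. This proves (i).

Each point of $P$ is within $20R$ of both ends of an empty edge of $M$. Each of these ends has a neighbor in $M$, and these two neighbors lie in different parts. This proves (ii).

Let $U$ be an island. If $u\in U$ and $z(u)\in Z^*$, then $z(u)$ would lie in $U$. So by (b), $\sigma_M(z(u))$ takes a constant value $s$ on $U$. A vertex of $U$ with a neighbor outside $U$ is at distance $100R$ from $P$, so it has $\sigma_C=s$ by (a). Thus $\omega_U$ comes from the function $\varphi$ that equals $\sigma_C-s$ on $U$ and vanishes elsewhere.
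\end{proof}

From now on, full and empty edges are those of $C$. For a zone $U$, define
\[\delta_U:=\frac{\#\{\text{empty edges in }U\}-\#\{\text{full edges in }U\}}d,\qquad\nu_U:=\nu(C\cap U),\qquad c_U:=\delta_U+\beta\nu_U.\]
Lemma~\ref{lem:zones}(i) and~\eqref{eq:balance} give $c=\sum_Uc_U$. As in Lemma~\ref{lem:cost}, a zone has at most $\psi\nu_U$ full edges, and $c_U\ge\nu_U/3\ge0$.

\begin{lemma}
\label{lem:exact}
If $\mathcal U$ is a nonempty family of zones and $\sum_{U\in\mathcal U}\omega_U$ is exact, then $\sum_{U\in\mathcal U}c_U\ge(\beta-o(1))d$.
\end{lemma}

\begin{proof}
Let the sum come from $\varphi\colon V\to\ZZ$. Each $U\in\mathcal U$ is connected, so $\varphi=\sigma_C+j_U$ on $U$ for some integer $j_U$. Let $j$ be one of these integers, and let $C'$ be the set whose phase is $1$ exactly where $\varphi>j$. Then $C'$ agrees with $C$ on the zones $U\in\mathcal U$ with $j_U=j$, and all frustrated edges of $C'$ lie inside these zones. So $C'$ is a container of cost $\sum_{j_U=j}c_U$. It is two-sided by Lemma~\ref{lem:zones}(ii), and Proposition~\ref{prop:iso} applies. The other zones have nonnegative cost.
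\end{proof}

In the abelian case, we can also bound the cost of a single zone whose form is not exact.

\begin{lemma}
\label{lem:abelian}
If $G$ is an abelian Cayley graph, then every zone has $c_U\ge(\frac14-o(1))d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exact}, we may assume that $\omega:=\omega_U$ is not exact. We may also assume $c_U\le d/4$. Then $\nu_U\le d$, the zone has at most $\psi d$ full edges, and $\delta_U\ge-\psi$.

Take $X$ to be the part containing $0$, which is a subgroup of index $2$ in $\Ab$. The perfect matchings $E_g:=\{\{x,x+g\}:x\in X\}$, for $g\in D$, partition the edges. Put $s(g):=\sum_{x\in X}\omega(x,x+g)$. This is the number of empty edges minus the number of full edges of $E_g$ inside $U$, so its average over $D$ is $\delta_U$. As $\omega$ is closed, we have
\begin{equation}
\label{eq:square}
\omega(u,u+g)+\omega(u+g,u+g+g')=\omega(u,u+g')+\omega(u+g',u+g+g')
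\end{equation}
for all $u\in\Ab$ and $g,g'\in D$. Summing over $u\in X$ gives $s(g)-s(-g')=s(g')-s(-g)$. Thus $s(g)+s(-g)=2\delta_U$ for every $g$, and the function
\[\ell(g):=s(g)-\delta_U=\frac{s(g)-s(-g)}2=\frac12\sum_{u\in\Ab}\omega(u,u+g)\]
is odd.

By~\eqref{eq:square}, translating a closed walk does not change its period. Averaging over all $2n$ translates shows that a closed walk with steps $g_1,\dots,g_r$ has period $\frac1n\sum_i\ell(g_i)$. Periods are integers, so $\ell$ induces a homomorphism $\Ab\to\mathbb R/n\ZZ$. They are not all zero, so $\ell$ is not identically zero. Let $h$ be the number of elements of $X$ in the kernel. The image of $X$ is then $h\ZZ/n\ZZ$. Since $D-D\subseteq X$, any two values of $\ell$ differ by a multiple of $h$, and each value is taken at most $h$ times.

Let $D_0:=\{g\in D:|\ell(g)|\le\delta_U+\sqrt d\}$. For $g\notin D_0$, one of $E_g$ and $E_{-g}$ has more than $\sqrt d$ full edges in $U$. Hence $|D_0|\ge d-2\psi\sqrt d$. If $\ell$ takes $j$ values on $D_0$, then
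\[jh\ge d-o(d)\qquad\text{and}\qquad(j-1)h\le2(\delta_U+\sqrt d).\]
For $j\ge2$, this gives $c_U\ge\delta_U\ge jh/4-\sqrt d\ge d/4-o(d)$, as required.

If $j=1$, then $h\ge d-o(d)$, and $\ell$ vanishes on $D_0$ because it is odd. Therefore some $g$ has $\ell(g)\le-h$. The matching $E_g$ shows that $\nu_U\ge h-\delta_U$. But then $c_U\ge\beta h-\psi>d/4$, contrary to our assumption.
\end{proof}

We can now name the entries of the record that need a full address.

\begin{definition}
If $G$ is narrow, choose one point of $P$ in each zone. If $G$ is wide, choose one point of $P$ in each island, and also take all edges of $T^*$. These objects are the \emph{anchors} of $I$.
\end{definition}

\begin{proposition}
\label{prop:anchors}
If $I$ has $m$ anchors, then $m\ge1$ and $c\ge(\kappa-o(1))dm$.
\end{proposition}

\begin{proof}
There is at least one zone, and if $T^*$ is empty then every zone is an island. So $m\ge1$.

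\medskip\noindent\textbf{Case 1: $G$ is wide.}
Each island costs at least $(\beta-o(1))d$ by Lemmas~\ref{lem:zones} and~\ref{lem:exact}. Moreover, $d|T^*|=O(c/\psi)$ by Lemma~\ref{lem:typical} and~\eqref{eq:tc}. Hence $c\ge(\beta-o(1))dm$, and $\beta>\kappa$.

\medskip\noindent\textbf{Case 2: $G$ is narrow.}
For abelian Cayley graphs, apply Lemma~\ref{lem:abelian}. In general, let $L$ be the walk from Lemma~\ref{lem:narrow}. We claim that $\omega_U(L)\in\{0,\pm1\}$ for each zone $U$.

Extend a spanning tree of $U$ to a spanning tree of $G$. A fundamental cycle either lies in $U$, or its edges inside $U$ form a path, possibly empty. Its period under $\omega_U$ is thus a difference of two phases, so it is $0$ or $\pm1$. If $\omega_U(L)\ne0$, some fundamental cycle has a nonzero period. That period is a multiple of $\omega_U(L)$, which proves the claim.

The sum of all the $\omega_U$ comes from $\sigma_C$, so $\sum_U\omega_U(L)=0$. We can therefore partition the zones into singletons with $\omega_U(L)=0$ and pairs with opposite values. By Lemma~\ref{lem:narrow}, the forms in each class have an exact sum. There are at least $m/2$ classes, so Lemma~\ref{lem:exact} gives $c\ge(\beta/2-o(1))dm$.
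\end{proof}

\section{Counting independent sets by order and degree}
\label{sec:count}

\subsection{Bipartite case}
Apart from its anchors, a container can be described with far fewer bits than it costs.

\begin{proposition}
\label{prop:count}
Fix positive integers $k$ and $m$. The typical independent sets with $m$ anchors and $\lceil c\rceil=k$ have at most
\[\frac{(2N)^m}{m!}\,2^{O(k/\log d)}\]
distinct containers.
\end{proposition}

\begin{proof}
By~\eqref{eq:tc}, we may assume $k\ge d/3$. The anchors form an $m$-element subset of $V\cup E(T)$, which gives at most $(2N)^m/m!$ choices. We also specify the phase of one fixed point of $Z$.

Let $H$ be the graph on $V$ joining vertices at distance at most $201R$. Its degrees are at most $\Delta:=b(201R)=2^{\tO(1)}$, and the points of $P$ in any one zone induce a connected subgraph of $H$. Put $q:=\lceil k/\sqrt d\rceil$. We recover $Q$ and $T^*$ as follows.

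If $G$ is narrow, then $|P|\le q$ by Lemma~\ref{lem:typical} and~\eqref{eq:tc}. Lemma~\ref{lem:search}, with $A$ the set of anchors, leaves $2^{\tO(q)}$ choices for $P$. This determines $Q=P\setminus Z$ and $Z^*=P\cap Z$. The edges of $T^*$ lie in the forest $T[Z^*]$, so there are at most $2^q$ choices for $T^*$.

If $G$ is wide, the anchors already determine $T^*$, and hence $Z^*$. Let $A$ consist of $Z^*$ and the vertex anchors. This set meets every zone, and $|P\setminus A|\le|Q|\le q$. Each point of $Z^*$ is within $20R$ of an end of an empty edge of $M$, so $|A|\le q+2dt\Delta\le q\,2^{\tO(1)}$. Lemma~\ref{lem:search} again leaves $2^{\tO(q)}$ choices for $P$, and so for $Q$.

In both cases we have determined $C_0$, and $\tO(q)=O(k/\log d)$. It remains to specify the vertices recorded in the two rounds of pruning. By Lemma~\ref{lem:heavy}, each round has at most $(e\psi d^2/2)^{2k/\psi}=2^{O(k/\log d)}$ possibilities.
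\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main} for bipartite $G$]
By Proposition~\ref{prop:anchors}, only pairs with $m\ge1$ and $k\ge(\kappa-o(1))dm$ occur. By Proposition~\ref{prop:count} and Lemma~\ref{lem:cost}(i), the number of typical independent sets is at most
\[\sum_{m\ge1}\frac{(2N)^m}{m!}\sum_{k\ge(\kappa-o(1))dm}2^{n-k+1+O(k/\log d)}\le2^n\sum_{m\ge1}\frac{x^m}{m!}=2^n(e^x-1),\]
for some $x=N2^{-\kappa d+o(d)}$. There are at most twice as many two-sided independent sets, and fewer than $2^{n+1}$ others. Therefore $i(G)\le2^{n+1}e^x$.
\end{proof}

\subsection{General case}
\label{ss:general}
We now drop the assumption that $G$ is bipartite. The graph $G\times K_2$ has vertex set $V\times\{0,1\}$, with $(u,0)$ adjacent to $(v,1)$ whenever $uv$ is an edge of $G$.

\begin{lemma}[Zhao~\cite{zhao10}]
\label{lem:zhao}
Every graph satisfies $i(G)^2\le i(G\times K_2)$.
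\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $d$, the bound follows from $i(G)\le2^N$, so let $d$ be large. If $G$ is not bipartite, then $G\times K_2$ is connected, bipartite, vertex-transitive, and $d$-regular. If $G$ is a Cayley graph on $\Ab$, then $G\times K_2$ is one on $\Ab\times\ZZ/2\ZZ$. The bipartite case and Lemma~\ref{lem:zhao} give
\[i(G)\le2^{(N+1)/2}\exp\left(N2^{-\kappa d+o(d)}\right).\]
Finally, Examples~\ref{ex:abelian} and~\ref{ex:general} have at least $2^{N/2}\exp(N2^{-\kappa d-o(d)})$ independent sets for the respective values of $\kappa$, with $N$ arbitrarily large in terms of $d$. So neither value can be increased.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
In both cases $N2^{-\kappa d+o(d)}\to0$, which gives the bound. A regular bipartite graph has $2^{N/2+1}-1$ independent sets lying in one part, so these are almost all of them.

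For the last claim, take $m$ to be an even integer near $2^{(1+\eps')\kappa d}$ in the two examples, where $\eps'>0$ is fixed, and let $d\to\infty$. Then $d\sim\log N/((1+\eps')\kappa)$, while $i(G)/2^{N/2}\to\infty$. It remains to choose $\eps'$ small in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
The sets $S$ are the independent sets of the graph $G$ on $\{x\in\Ab:2x\notin D\}$ in which $x$ and $y$ are adjacent when $x+y\in D$. Let $G'$ be the $d$-regular graph on $\Ab\times\{0,1\}$ joining $(x,0)$ to $(y,1)$ when $x+y\in D$. It is connected because $D-D$ generates $\Ab$. It is vertex-transitive because we may exchange its parts, or translate them by opposite amounts. Since $G\times K_2$ is an induced subgraph of $G'$, Lemma~\ref{lem:zhao} gives $i(G)^2\le i(G')$. Now apply Theorem~\ref{thm:main} to $G'$.
\end{proof}

\section{Future directions}
\label{sec:future}

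\subsection{The critical window}
We locate the two thresholds only to first order. In Example~\ref{ex:abelian}, the transition occurs when $(N/d)2^{-d/4}$ is of constant order.

\begin{question}
Does $i(G)\le(2+o(1))2^{N/2}$ hold for all connected abelian Cayley graphs with $d\to\infty$ and $d-4\log(N/d)\to\infty$?
\end{question}

\subsection{Other threshold graphs}
Zhao's inequality~\cite{zhao11} bounds the number of homomorphisms from a regular graph into any threshold graph. As in Theorem~\ref{thm:kz}, the extremal graph is a disjoint union of copies of $K_{d,d}$. It would be interesting to extend Theorem~\ref{thm:main} to this setting. A larger target graph can have more than two dominant phases, so one would first need a replacement for the identity~\eqref{eq:balance}, on which our averaging argument rests.

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon. Independent sets in regular graphs and sum-free subsets of finite groups. \emph{Israel Journal of Mathematics}, \textbf{73} (1991), 247--256.

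\bibitem{bs}
L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs. \emph{Combinatorics, Probability and Computing}, \textbf{1} (1992), 1--11.

\bibitem{bb}
E.~Babson and I.~Benjamini. Cut sets and normed cohomology with applications to percolation. \emph{Proceedings of the American Mathematical Society}, \textbf{127} (1999), 589--597.

\bibitem{bft}
I.~Benjamini, H.~Finucane, and R.~Tessera. On the scaling limit of finite vertex transitive graphs with large diameter. \emph{Combinatorica}, \textbf{37} (2017), 333--374.

\bibitem{gk}
D.~Galvin and J.~Kahn. On phase transition in the hard-core model on $\ZZ^d$. \emph{Combinatorics, Probability and Computing}, \textbf{13} (2004), 137--164.

\bibitem{hamidoune}
Y.~O. Hamidoune. An isoperimetric method in additive theory. \emph{Journal of Algebra}, \textbf{179} (1996), 622--630.

\bibitem{kahn}
J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combinatorics, Probability and Computing}, \textbf{10} (2001), 219--237.

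\bibitem{kw}
D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics}, \textbf{41} (1982), 167--172.

\bibitem{ks}
A.~D. Korshunov and A.~A. Sapozhenko. The number of binary codes with distance 2. \emph{Problemy Kibernetiki}, \textbf{40} (1983), 111--130.

\bibitem{li}
S.~Li. Counting numerical semigroups by Frobenius number, multiplicity, and depth (2022). arXiv preprint.

\bibitem{olson}
J.~E. Olson. On the sum of two sets in a group. \emph{Journal of Number Theory}, \textbf{18} (1984), 110--120.

\bibitem{py}
A.~Potukuchi and L.~Yepremyan. Enumerating independent sets in Abelian Cayley graphs (2021). arXiv:2109.06152.

\bibitem{sap}
A.~A. Sapozhenko. On the number of connected subsets with given cardinality of the boundary in bipartite graphs. \emph{Metody Diskretnogo Analiza}, \textbf{45} (1987), 42--70.

\bibitem{timar}
\'A.~Tim\'ar. Cutsets in infinite graphs. \emph{Combinatorics, Probability and Computing}, \textbf{16} (2007), 159--166.

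\bibitem{watkins}
M.~E. Watkins. Connectivity of transitive graphs. \emph{Journal of Combinatorial Theory}, \textbf{8} (1970), 23--29.

\bibitem{zhao10}
Y.~Zhao. The number of independent sets in a regular graph. \emph{Combinatorics, Probability and Computing}, \textbf{19} (2010), 315--320.

\bibitem{zhao11}
Y.~Zhao. The bipartite swapping trick on graph homomorphisms. \emph{SIAM Journal on Discrete Mathematics}, \textbf{25} (2011), 660--680.

\bibitem{zhu}
D.~G. Zhu. Sub-Fibonacci behavior in numerical semigroup enumeration (2022). arXiv:2202.05755.

\end{thebibliography}

\end{document}
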